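# One Seat of Slack in Cumulative Reservations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An institution must reserve fixed fractions of indivisible posts that arrive over time in $n$ departments and cannot be reassigned. Khanna and Evren showed that department and university counts cannot both stay within quota. Their lottery keeps department errors below one seat and leaves a university error of order $\sqrt n$. I show that this order is unavoidable if department errors must be *less than* one seat, but that the university error falls to a constant if they may *equal* one seat. The new rule is monotonic and ex ante proportional, and it meets the department bound with certainty. Its university error has exponential tails that depend on neither the number of departments nor the horizon. The two levels can be interchanged. If exact quota must hold with probability $1-\varepsilon$, the optimal expected error is $\Theta(\min\{\sqrt n,1/\varepsilon\})$ for fixed shares. These results follow from an online rounding theorem that combines hard constraints with arbitrary overlapping goals.

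**Keywords:** Market Design, Apportionment, Random Allocation, Intersecting Constraints, Online Discrepancy

## 1 Introduction

When a fractional assignment cannot be rounded subject to all its constraints, market designers divide the constraints into two kinds. Hard constraints hold in every realization of a lottery, and goals hold approximately (Budish et al., 2013; Akbarpour and Nikzad, 2020). The usual guarantee for a goal is the one that independent sampling provides, an error that grows like a square root. This paper asks whether that error is necessary when objects arrive over time and assignments are final.

The question comes from India's faculty reservations, as modeled by Khanna and Evren (2021). Each category is entitled to a fixed share of the posts in every department and in the university. They prove that no irreversible rule rounds both sets of entitlements to adjacent integers. Their remedy is to give departments independent random rosters. Every department then stays within quota, but the errors of $n$ departments add up to order $\sqrt n$.

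I first show that no lottery does better under exact quota. Exact quota in departments forces a university error of order $\sqrt n$. Exact quota in the university forces department errors of order $\sqrt T$ after $T$ vacancies (Theorem 1).

The central result is that both square roots disappear when a strict inequality is replaced by a weak one. There is a rule that keeps every department's error at most one seat, with certainty, and whose expected university error is bounded by a constant depending only on the shares. A second rule does the same with the levels interchanged (Theorem 2). The additional freedom matters only when an entitlement is a whole number, and it can be used as rarely as desired. Together, the two theorems determine the tradeoff between the levels up to a factor depending on the shares (Corollary 1).

The construction handles any partition of the vacancies into units with hard constraints, together with any family of goals of bounded overlap (Theorem 3). It extends to entitlements that change arbitrarily over time (Theorem 4). With a hard bound of seven seats, the constant no longer depends on the shares or on the number of categories (Theorem 5).

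**Related literature.** Akbarpour and Nikzad (2020) combine hard constraints with Chernoff bounds for goals in a static problem, and Khanna and Evren (2021) bring that approach to cumulative reservations. Gölz, Peters and Procaccia (2026) construct house-monotone apportionment lotteries for a single level. Cembrano et al. (2025) study online apportionment with changing shares, where cumulative quota is attainable only for at most three parties.

The closest methods come from online discrepancy theory. Following Alweiss, Liu and Sawhney (2021), Kulkarni, Reis and Rothvoss (2024) sign a stream of unit vectors so that every partial sum is subgaussian with constant scale. Such methods give constant typical errors at both levels, but they enforce no hard constraint. Altschuler and Tikhomirov (2026) confine the sums to a box, with a failure bound that grows with the horizon. Ercan (2026) obtains hard and distributional bounds together when all vectors are known in advance.

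From Aden-Ali (2026), who builds on Liu, Sah and Sawhney (2022), I borrow the idea of writing the error as a sum of coupled walks, each stationary when viewed alone. That construction needs both signs to be available at every step, whereas a hard quota often dictates the assignment. What is new here is a coupling that remains stationary when almost every assignment is fixed in advance and the rule can only occasionally exchange two consecutive posts. Theorems 4 and 5 combine it with known reductions: binary rounding (Lovász, Spencer and Vesztergombi, 1986) and recursive splitting of categories (Doerr and Srivastav, 2003; Bansal et al., 2021).

## 2 Institutional Background

Indian universities assign posts to categories through rosters, which are maintained as running accounts. A 2006 guideline required one roster for the whole university. In 2017 the Allahabad High Court required one for each department, because pooling could leave entire departments with no reserved posts. Reserved recruitment then fell, and in 2019 Parliament restored pooling. Khanna and Evren (2021) document the dispute.

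Each side sought a guarantee at one level and accepted large errors at the other. The results below show how far either guarantee must be relaxed for the expected error at the other level to stay bounded.

## 3 Formulation

There are $n\ge2$ departments and a set $\mathcal C$ of $m\ge2$ categories. The **reservation scheme** $\alpha$ is a vector of positive shares summing to one. Except in Section 5.4, the shares are rational with common denominator $L$, so $\alpha_c\ge 1/L$ and $m\le L$. A **history** lists the vacancies arriving in each department in periods $1,\dots,t$. Let $Q_d$ be the total for department $d$.

### 3.1 Deterministic solutions and their properties

A **deterministic solution** gives, for each history, nonnegative integers $z_{d,c}$ with $\sum_c z_{d,c}=Q_d$. Its department and university **biases** are
$$\mathsf{bias}_{d,c}=z_{d,c}-\alpha_cQ_d,\qquad \mathsf{bias}_{\mathrm u,c}=\sum_d\mathsf{bias}_{d,c}.$$

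- It is **monotonic** if no $z_{d,c}$ decreases when the history is extended.
- It is **locally proportional** if always $|\mathsf{bias}_{d,c}|<1$, and **aggregately proportional** if always $|\mathsf{bias}_{\mathrm u,c}|<1$.
- It is **locally within one seat** if always $|\mathsf{bias}_{d,c}|\le1$, and **aggregately within one seat** if always $|\mathsf{bias}_{\mathrm u,c}|\le1$.

### 3.2 Randomized solutions and their properties

A **randomized solution** is a lottery over deterministic solutions. It has one of the properties above if the realized solution has it with probability one. Khanna and Evren use lotteries with finite support. I allow an infinite random seed, as Gölz et al. do. The distinction vanishes on any finite set of histories.

- It is **ex ante proportional** if every bias has mean zero at every history.
- It is **$\varepsilon$-locally proportional** if $\Pr(\max_c|\mathsf{bias}_{d,c}|\ge1)\le\varepsilon$ for every history and department. The definition of **$\varepsilon$-aggregately proportional** is the same with $\mathrm u$ in place of $d$.

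The **size** of a random variable $W$ is
$$\|W\|_\psi=\inf\{A>0:\mathbb E\,e^{|W|/A}\le2\}.$$
This is the standard subexponential norm, so it obeys the triangle inequality. If $\|W\|_\psi\le A$, then $\mathbb E|W|\le A$ and $\Pr(|W|\ge b)\le2e^{-b/A}$.

### 3.3 Units and goals

In a **stream**, vacancies arrive one at a time. Vacancy $i$ belongs to one of finitely many **units**, $d_i$. It also carries a vector $v_i\in\mathbb R^{\mathcal G}$ with $\|v_i\|_1\le1$, which gives its weight in each of finitely many **goals**. An **online rule** sees $(d_i,v_i)$ and chooses a category $c_i$ before seeing later vacancies.

Let $\mathbf 1_c$ be the unit vector of category $c$. After $i$ vacancies, the **unit biases** and **goal biases** are the entries of
$$e_d=\sum_{h\le i:\ d_h=d}(\mathbf 1_{c_h}-\alpha),\qquad S_i=\sum_{h\le i}v_h\otimes(\mathbf 1_{c_h}-\alpha)\in\mathbb R^{\mathcal G\times\mathcal C}.$$
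The normalization of $v_i$ is only a choice of scale. If each vacancy counts fully toward at most $\Delta$ goals, all bounds on goal biases are multiplied by $\Delta$.

## 4 Rosters with an open pair

**Example 1.** Let $\alpha=(1/2,1/2)$. Under exact quota, a department's first post determines its second. A rule therefore has no influence on the university total while second posts are arriving.

Now consider the lists
$$c_1,\ c_1,\ c_2,\ c_2\qquad\text{and}\qquad c_1,\ c_2,\ c_1,\ c_2.$$
The biases of $c_1$ are $\frac12,1,\frac12,0$ along the first and $\frac12,0,\frac12,0$ along the second. Both lists stay within one seat, and the choice between them can wait until the second post arrives.

In general, call a list of $2L$ categories **admissible** if every prefix has all biases in $[-1,1]$ and the whole list has bias zero. An **open plan at $k$** is a pair of admissible lists that differ only by exchanging two distinct categories $c,c'$ in positions $k$ and $k+1$. Its **edge** is $\{c,c'\}$ and its **direction** is $b=\mathbf 1_c-\mathbf 1_{c'}$.

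The **planned bias** $\xi_l$ of an open plan is the average of the two lists' biases after position $l$. The two lists have biases $\xi_k\pm b/2$ at $k$, and both have bias $\xi_l$ at every other position $l$. For a single list, the planned bias is just its bias.

**Lemma 1.** *Fix $k\in\{1,\dots,L\}$ and let $\beta=1/(mL)$.*

*(a) There are $m-1$ open plans at $k$ whose edges form a spanning tree on $\mathcal C$.*

*(b) There is a lottery over admissible lists with the following property. If each of these open plans is chosen with probability $\beta$, and the lottery is used otherwise, then $\mathbb E\,\xi_l=0$ for every $l$.*

The proof is in Appendix A.1. Part (a) says that small corrections in every direction are available at every position. This alone does not control the university total. Each correction is undone at the department's next vacancy, and the timing of that vacancy is arbitrary.

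## 5 Results

### 5.1 The price of exact quota

Throughout, $1/0=\infty$.

**Theorem 1.** *For every $\alpha$ there is $\kappa>0$ such that the following hold for every category $c$, every $\varepsilon\in[0,1]$ and every monotonic randomized solution.*

*(a) If it is $\varepsilon$-locally proportional, then $\mathbb E|\mathsf{bias}_{\mathrm u,c}|\ge\kappa\min\{\sqrt n,1/\varepsilon\}$ at some history of at most two periods.*

*(b) If it is $\varepsilon$-aggregately proportional and $n\ge3$, then for each $T\ge1$ we have $\mathbb E|\mathsf{bias}_{d,c}|\ge\kappa\min\{\sqrt T,1/\varepsilon\}$ for some $d$ and some history with at most $T$ vacancies.*

*Proof.* Let $\mu=\min\{\alpha_c,1-\alpha_c\}$. By monotonicity, a single vacancy changes the bias of $c$ by an element of $H=\{-\alpha_c,1-\alpha_c\}$.

Let $\eta_1,\dots,\eta_r$ be fair signs, independent of each other and of the lottery. Suppose that $h_i\in H$ depends only on the lottery and on $\eta_1,\dots,\eta_{i-1}$. For $M=\sum_i\eta_ih_i$, induction on $r$ gives $\mu^2r\le \mathbb EM^2\le r$ and $\mathbb EM^4\le3r^2$. By Hölder's inequality,
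$$\mathbb E|M|\ge\frac{(\mathbb EM^2)^{3/2}}{(\mathbb EM^4)^{1/2}}\ge\frac{\mu^3\sqrt r}{2}.\tag{1}$$

(a) In period 1, give $L-1$ vacancies to each of $r\le n$ departments. In period 2, give department $i$ one more if $\eta_i=1$. Let $h_i$ be the negative of its period-1 bias if that number lies in $H$, and $-\alpha_c$ otherwise.

The additional vacancy changes the bias by $h_i$ unless the new bias is a nonzero integer. That exception has probability at most $\varepsilon$ and alters the change by at most one. The expected absolute change in the university bias is therefore at least
$$\mathbb E\Big|\sum_i\tfrac{1+\eta_i}2h_i\Big|-\varepsilon r\ \ge\ \tfrac12\mathbb E|M|-\varepsilon r.$$
The inequality holds because, given the lottery, the $h_i$ are fixed and $M$ is symmetric.

(b) Run $r\le T/L$ rounds of two periods. In round $i$, first give $L-1$ vacancies to department 3. Then give one vacancy to department 1 if $\eta_i=1$, and to department 2 otherwise. Define $h_i$ as above, using the university bias just before this last vacancy. The same reasoning gives, at the end,
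$$\mathbb E|\mathsf{bias}_{1,c}-\mathsf{bias}_{2,c}|\ge\mathbb E|M|-\varepsilon r.$$

In both cases, (1) yields a fixed history with expected absolute bias at least $\mu^3\sqrt r/8-\varepsilon r/2$. Take the largest permitted $r$ with $r\le(\mu^3/(8\varepsilon))^2$. The bound is then at least $\mu^3\sqrt r/16$, which suffices if $r\ge1$. If $r=0$, the minimum in the statement is bounded in terms of $\alpha$, and a single vacancy already produces an absolute bias of at least $\mu$. ∎

### 5.2 Constant error with one seat of slack

For $\varepsilon\in(0,1]$, put
$$A=2^{13}m^3L^4/\varepsilon .$$

**Theorem 2.** *For every $\alpha$, every number of departments and every $\varepsilon\in(0,1]$:*

*(a) There is a monotonic, ex ante proportional solution that is locally within one seat and $\varepsilon$-locally proportional, and whose university biases have size at most $A$ at every history.*

*(b) There is a monotonic, ex ante proportional solution that is aggregately within one seat and $\varepsilon$-aggregately proportional, and whose department biases have size at most $A$ at every history.*

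**Corollary 1.** *Fix $\alpha$, and consider monotonic, ex ante proportional solutions. Under $\varepsilon$-local proportionality, the best guarantee on the expected absolute university bias is $\Theta(\min\{\sqrt n,1/\varepsilon\})$. Under $\varepsilon$-aggregate proportionality, with $n\ge3$ and at most $T$ vacancies, the best guarantee on the expected absolute bias of a department is $\Theta(\min\{\sqrt T,1/\varepsilon\})$.*

Theorem 1 gives the lower bounds, and Theorem 2 gives the upper bounds of order $1/\varepsilon$. The independent rosters of Khanna and Evren give university variance at most $n/4$. For the bound $\sqrt T$, pool the vacancies and draw a fresh roster from their lottery for each block of $L$. A department's bias is then a sum of at most $\lceil T/L\rceil$ independent terms, each with mean zero and absolute value at most $L$.

Theorem 2 is a case of the following result.

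**Theorem 3.** *For every $\alpha$ and $\varepsilon\in(0,1]$, there is a randomized online rule such that, for every stream and every $i$:*

1. *$\Pr(c_i=c)=\alpha_c$ for each category $c$;*
2. *every unit bias lies in $[-1,1]$ in every realization;*
3. *each given unit has all its biases in $(-1,1)$ with probability at least $1-\varepsilon$;*
4. *every goal bias has size at most $A$.*

To deduce Theorem 2, process each period's vacancies in a fixed order. For (a), the units are the departments, and there is one goal with $v_i=1$. For (b), there is one unit, the goals are the departments, and $v_i$ indicates the department of vacancy $i$. Monotonicity holds because assignments are never revised.

The complete proof of Theorem 3 is in Appendix A.2. Each unit follows a random roster with occasional open pairs. The rule also maintains $K=8mL^2$ auxiliary **ledgers**. A ledger holds one token for each unit, labeled with a category, and a balance for each goal and category. The tokens are coupled so that their counts encode the unit biases exactly. The balances then sum to $L$ times the goal biases.

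The aim is to keep the distribution of each ledger constant over time. Redrawing a token uniformly would let the balance wander, so the draw must lean slightly toward a smaller balance. The ledgers can lean collectively only when the real roster offers a choice. They therefore do all their leaning at open pairs, scaled up to offset the rarity of those pairs.

An open pair has to be arranged in advance, and advance notice would itself disturb a ledger's distribution. Each ledger therefore discards its notice with a small probability that depends on its token. This probability is chosen to keep the notice independent of the tokens and balances. Every balance then has the same Laplace distribution at all times, and the triangle inequality completes the proof.

### 5.3 Scope of the guarantee

The one-seat bound holds in every realization, even if vacancies are placed in response to earlier assignments. The probabilistic bounds hold for every fixed history, and hence for any arrival process independent of the lottery. Subtracting two prefixes extends the guarantees to every rolling window, with the hard bound and the size doubled.

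The constant $A$ has not been optimized, and it gives no numerical improvement for a university of realistic size. However, the exponential tail and some dependence on $L$ are both necessary.

**Proposition 1.** *Consider a monotonic randomized solution that is locally within one seat. Fix a category $c$ and let $\mu=\min\{\alpha_c,1-\alpha_c\}$.*

*(a) For each $r\le n$, some history has $\Pr(|\mathsf{bias}_{\mathrm u,c}|\ge\mu^2r/8)\ge3^{-r-1}$.*

*(b) Suppose the solution is ex ante proportional, and $\alpha_c\in[1/3,2/3]$ has denominator $L$ in lowest terms. Then some history has $\mathbb E|\mathsf{bias}_{\mathrm u,c}|\ge\kappa_0\min\{\sqrt n,L\}$, where $\kappa_0>0$ is an absolute constant.*

The proof is in Appendix A.3.

### 5.4 Arbitrary shares and absolute constants

A larger hard bound removes the dependence on the scheme. Suppose first that arrival $i$ brings an arbitrary vector $x_i\in\mathbb R_{\ge0}^{\mathcal C}$ of entitlements with integer sum. The rule must return an integer vector $\bar x_i$. Biases are defined as in Section 3.3, with $\bar x_i-x_i$ in place of $\mathbf 1_{c_i}-\alpha$.

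**Theorem 4.** *There is a randomized online rule that rounds each entry of $x_i$ to its floor or ceiling, preserves the sum, and satisfies $\mathbb E\,\bar x_i=x_i$. At all times, every unit bias is at most $2(m-1)+1/16$ in absolute value, and every goal bias has size at most $2^{23}$.*

For fixed shares, the hard bound can be made absolute too.

**Theorem 5.** *For any number of categories and any positive real shares $\alpha$, there is a randomized online rule with $\Pr(c_i=c)=\alpha_c$. At all times, every unit bias is less than $7$ in absolute value, and every goal bias has size at most $2^{25}$.*

Both proofs are in Appendix A.4.

## 6 The same problem in other institutions

**Public recruitment.** A recruiter with regional offices may also want proportionality by grade, specialty and year. These classifications overlap and need not form a bihierarchy. Theorem 3 keeps every office within one seat. The error in each class has size proportional to the number of classifications, however many offices and classes there are.

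**Repeated elections.** Khanna and Evren ask about a multi-period form of biproportional apportionment. In Theorem 4, let each arrival be one district's election. Take the districts as units, and take both the districts and the nation as goals. Every election then fills its seats and respects quota, while each party's cumulative district and national errors have constant size. Even with one district, Cembrano et al. (2025) show that deterministic methods cannot guarantee a cumulative error below $(m-1)/2$. Theorem 4 attains that order in every realization and has constant error in expectation.

**Multicenter trials.** Randomizing patients to treatments in blocks controls imbalance within centers, but the imbalances accumulate across centers (Anisimov, Yeung and Coad, 2017). Hu and Hu (2012) bound imbalances in probability when patient profiles are independent and identically distributed. Theorem 3 keeps every center within one patient of its target in each arm and preserves each patient's allocation probabilities. It bounds the size of the overall imbalance for every enrollment order and any number of centers.

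## 7 Conclusion and future work

The square-root errors in cumulative reservations come from requiring exact quota with certainty. Once the error at one level may equal one seat, a lottery keeps the expected error at the other level bounded, for any number of departments and any horizon.

Three questions remain. The first is whether the seven seats in Theorem 5 can be reduced to $1+\delta$, with goal biases depending only on $\delta$. Proposition 1(b) excludes $\delta=0$. The second is whether the dependence on the overlap $\Delta$ can be lowered to $\sqrt\Delta$, as it can without hard constraints. The third is whether a simpler rule achieves constants small enough for a university to use.

## Appendix A. Proofs

I use the following case of Theorem 1 of Budish et al. (2013), which Khanna and Evren also use to construct their rosters.

**Rounding theorem.** *Let $P$ be a nonnegative table whose rows each sum to one. There is a random 0–1 table with mean $P$ and a single 1 in each row, in which the sum of the first $l$ entries of any column is the floor or ceiling of the corresponding sum in $P$, for every $l$.*

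Apply this to the table with $L$ rows equal to $\alpha$. The result is an **exact random block**: a list of $L$ categories whose prefix biases have mean zero, lie in $(-1,1)$, and vanish at the end.

### A.1 Proof of Lemma 1

**Part (a).** Introduce $2L$ *claims* $(c,h)$, with $1\le h\le2L\alpha_c$, and $2L$ positions $l$. Claim $(c,h)$ may occupy position $l$ if the closed intervals $[h-1,h]$ and $[(l-1)\alpha_c,\,l\alpha_c]$ meet.

Every perfect matching of claims to permitted positions gives an admissible list. Indeed, a claim in the first $l$ positions has $h\le l\alpha_c+1$, and a claim in a later position has $h\ge l\alpha_c$. So the count of $c$ in the first $l$ positions lies between $\lceil l\alpha_c\rceil-1$ and $\lfloor l\alpha_c\rfloor+1$.

Weight each pair of a claim and a position by the length of the intersection of the two intervals. The weights form a doubly stochastic matrix. By the Birkhoff–von Neumann theorem, this matrix is the mean of a random perfect matching that uses only permitted pairs.

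Call $(c,h)$ *flexible* if $k\alpha_c\in[h-1,h]$. A flexible claim may occupy either $k$ or $k+1$, and it has positive total weight on these two positions. Every category has a flexible claim, because $\lfloor k\alpha_c\rfloor+1\le 2L\alpha_c$.

Let $\theta$ be the fractional part of $k\alpha_c$. The flexible claims of $c$ have total weight on positions $k,k+1$ equal to $2\alpha_c$ if $\theta=0$, and equal to
$$\min\{\alpha_c,\theta\}+\min\{\alpha_c,1-\theta\}$$
otherwise. In both cases this exceeds $\alpha_c$. Summing over $c$, the expected number of flexible claims in the two positions exceeds one. Hence some perfect matching fills both positions with flexible claims, say $g$ and $g'$.

Call a pair of claims *removable* if the other claims can be matched to the positions other than $k,k+1$. The sets of claims that can be matched into those $2L-2$ positions form a transversal matroid. The removable pairs are the complements of its bases, so they are the bases of the dual matroid (Oxley, 2011, Chapters 1–2).

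The pair $\{g,g'\}$ is removable. Any other flexible claim $g''$ occupies $k$ or $k+1$ in some perfect matching, so it belongs to a removable pair. By the augmentation property, $\{g'',g\}$ or $\{g'',g'\}$ is removable. Thus the removable pairs form a connected graph on the flexible claims.

Merge claims of the same category and choose a spanning tree of the resulting connected graph on $\mathcal C$. Each tree edge comes from a removable pair of flexible claims. These two claims can fill positions $k,k+1$ in either order, which gives an open plan.

**Part (b).** View lists as 0–1 tables with $2L$ rows. Let $P$ have every row equal to $\alpha$, and let $P'$ be the average of the $2(m-1)$ lists from part (a). Put $\gamma=(m-1)\beta$. Since $m\le L$, we have $\gamma\le1/(L+1)$, so $\delta=\gamma/(1-\gamma)\le1/L$. Define
$$P''=P+\delta(P-P'),\qquad\text{so that}\qquad \gamma P'+(1-\gamma)P''=P.$$

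The rows of $P''$ sum to one, and its entries in column $c$ are at least $\alpha_c-\delta\ge0$. That column has total $2L\alpha_c$, and its $l$th partial sum is within $1/L$ of $l\alpha_c$. Since $l\alpha_c$ is a multiple of $1/L$, the partial sum lies between the integers $\lceil l\alpha_c\rceil-1$ and $\lfloor l\alpha_c\rfloor+1$. The rounding theorem therefore expresses $P''$ as the mean of a lottery over admissible lists. The displayed identity gives $\mathbb E\,\xi_l=0$. ∎

### A.2 Proof of Theorem 3

Set $p=\varepsilon/(8L)$, $\beta=1/(mL)$ and $K=8mL^2$. For $1\le\tau\le m-1$ and $1\le r\le2L$, put
$$\varphi(\tau,r)=\frac{p\beta}2(1-p)^{2(2L-r)},\qquad q=\varphi(\tau,1),\qquad s=\frac{16mL}q .$$
Bernoulli's inequality gives $p\beta/4\le q\le p$. Hence
$$4/s\le p,\qquad 2Ks/L\le A.\tag{2}$$
Let $\nu$ be the uniform probability vector on $\mathcal C$. Let $w(Z)\propto e^{-\|Z\|_1/s}$ be the density of a matrix $Z\in\mathbb R^{\mathcal G\times\mathcal C}$ with independent Laplace entries of scale $s$. Here $\|Z\|_1$ is the sum of the absolute entries.

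**Part 1: Drawing the plans.** Do the following independently in each unit. Position $k\ge1$ refers to the unit's $k$th vacancy.

At every integer $k\ge1-2L$, independently, make an *offer* with probability $p$. An offer has a *team*, uniform on $\{1,2\}$. It also has an independent *type*, equal to each of $1,\dots,m-1$ with probability $\beta$ and to $0$ otherwise.

Position $k\ge1$ is *marked* if there is an offer at $k-2L$ and none at $k-2L+1,\dots,k-1$. The mark inherits that offer's team and type. Distinct marks are at least $2L$ apart.

Divide the positive positions into consecutive blocks of length $L$. A block containing a mark, together with the next block, is a *marked segment*. Marked segments are disjoint. Each remaining block is an *unmarked segment*.

Give each unmarked segment an independent exact random block. For a marked segment, apply Lemma 1 at the position of the mark within the segment. Use the $\tau$th open plan if the type is $\tau\ge1$, and an independent draw from the lottery in Lemma 1(b) if the type is $0$.

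The rule will follow these plans, deciding only the order of each open pair. Every segment ends with bias zero, so property 2 holds. A given position lies in a marked segment with probability at most $2Lp\le\varepsilon$, so property 3 holds.

**Part 2: Setting up the ledgers.** Divide the $K$ ledgers into two equal teams. Divide each team into $2L$ classes of $2mL$ ledgers, indexed by the residues modulo $2L$.

The *carriers* of position $k$ in a unit are class $k \bmod 2L$ of one team. In an unmarked segment this is team 1. In a marked segment it is the team that does not own the mark. A ledger thus carries at most one position per segment, and none in a segment marked by its own team.

Ledger $j$ holds a *balance* $Z^j\in\mathbb R^{\mathcal G\times\mathcal C}$. For each unit $d$, it also holds a *token* $y^j_d\in\mathcal C$ and a *flag* $f^j_d$. A flag is either empty or a pair $(\tau,r)$, giving notice of an open plan of type $\tau$ that is due $r$ positions ahead. Initialize these objects, using fresh randomness, as follows.

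- Draw $Z\sim w$. Give balance $Z$ to every ledger in team 1 and $-Z$ to every ledger in team 2.
- In each unit, deal $K/m$ tokens of each category to the ledgers uniformly at random.
- In each unit, look at the last offer among positions $1-2L,\dots,0$. If it is at $r-2L$ and has type $\tau\ge1$, give each ledger in its team the flag $(\tau,r)$ with probability $(1-p)^{2L-r}$. All other flags are empty.

Extend $\varphi$ to a probability distribution by giving the remaining mass to the empty flag. Each ledger starts in the following distribution, which I call $\pi$: the balance has density $w$, each token has law $\nu$, each flag has law $\varphi$, and all of these are independent.

**Part 3: Assigning a vacancy.** Suppose a vacancy with vector $v$ arrives at position $k$ of unit $d$. Let $\xi$ be the planned bias at $k$. Let $b_1,\dots,b_{m-1}$ be the directions from Lemma 1 for the position of $k$ within its block.

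*Step 1: Targets.* For each ledger, put $Z^j_\circ=Z^j-v\otimes\mathbf 1_{y^j_d}$ and
$$\rho^j(c)=\frac{w(Z^j_\circ+v\otimes\mathbf 1_c)}{\sum_{c'}w(Z^j_\circ+v\otimes\mathbf 1_{c'})}.$$
Because $\|v\|_1\le1$, any two entries of $\rho^j$ have ratio at most $e^{2/s}$. Therefore
$$|m\rho^j(c)-1|\le4/s.\tag{3}$$
The directions come from a spanning tree, so there is a unique expansion $\rho^j-\nu=\sum_\tau\lambda^j_\tau b_\tau$. Up to sign, $\lambda^j_\tau$ is the sum of $\rho^j-\nu$ over one side of tree edge $\tau$. Thus $|\lambda^j_\tau|\le\frac12\|\rho^j-\nu\|_1\le2/s$, which gives
$$|\lambda^j_\tau|/q\le1/(8mL).\tag{4}$$

*Step 2: The category.* Call ledger $j$ *ready* if $f^j_d=(\tau,1)$ for some $\tau$. By the initialization and Step 4 below, this can happen only if $k$ has a mark of type $\tau$ owned by $j$'s team. In particular, no carrier is ready.

If $k$ has a mark of type $\tau\ge1$, put $b=b_\tau$ and
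$$a=\frac1L\sum_{j\text{ ready}}\frac{\lambda^j_\tau}q .$$
At most $K/2$ ledgers are ready, so (4) gives $|a|\le1/2$. Toss a coin to order the open pair, choosing the list with bias $\xi+b/2$ with probability $1/2+a$. At any other position, follow the list already determined and put $a=0$ and $b=0$.

In either case the unit's new bias $e$ satisfies, in expectation over this coin,
$$\mathbb E[e-ab]=\xi.\tag{5}$$

*Step 3: Tokens and balances.* Give ledger $j$ the vector
$$P^j=\begin{cases}\nu+(\lambda^j_\tau/q)\,b&\text{if $j$ is ready},\\[2pt] \nu+(e-ab)/(2m)&\text{if $j$ is a carrier},\\[2pt] \nu&\text{otherwise.}\end{cases}$$
These are probability vectors, by (4) and $\|e-ab\|_\infty\le3/2$. There are $2mL$ carriers, so
$$\sum_jP^j=K\nu+Lab+L(e-ab)=K\nu+Le,$$
which is an integer vector. By the rounding theorem, we can draw new tokens $y^j_d$ with laws $P^j$ and with category counts exactly $K\nu+Le$. Do so, and set $Z^j=Z^j_\circ+v\otimes\mathbf 1_{y^j_d}$.

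*Step 4: Flags.* Update the flags of unit $d$ in two stages.

First, a flag $(\tau,1)$ becomes empty. A flag $(\tau,r)$ with $r\ge2$ becomes $(\tau,r-1)$ with probability
$$(1-p)\,m\rho^j(y^j_d),$$
where $y^j_d$ is the new token, and otherwise becomes empty. By (2) and (3), this probability is at most $(1-p)(1+p)\le1$.

Second, if there is an offer at position $k$, it overwrites all flags of the unit. If its type is $\tau\ge1$, the ledgers in its team receive $(\tau,2L)$. All other flags of the unit become empty.

This completes the rule. It uses no information about future vacancies. After every vacancy $i$,
$$\sum_j\mathbf 1_{y^j_d}=K\nu+Le_d\quad\text{for all }d,\qquad\qquad\sum_jZ^j=L\,S_i.\tag{6}$$
The first identity holds initially and is maintained by Step 3. For the second, the balances initially sum to zero, and by the first identity vacancy $i$ adds $L\,v_i\otimes(\mathbf 1_{c_i}-\alpha)$ to their sum.

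**Part 4: A ledger viewed alone.** Fix the stream and a ledger $j$. Define the *reference chain* to be a single ledger, started in $\pi$, that follows Steps 1, 3 and 4 with one change. It draws its token from $\nu+(\lambda_\tau/q)b_\tau$ if its flag is $(\tau,1)$, and from $\nu$ in all other cases.

**Lemma 2.** *The trajectory of ledger $j$ has the law of the reference chain.*

*Proof.* Let $\Omega$ consist of all offers and plans. Condition on $\Omega$ and on everything that happened before the current vacancy, and average over the coin in Step 2. By (5), the new token of $j$ has law $\nu+\xi/(2m)$ if $j$ is a carrier. Otherwise it has the same law as in the reference chain. These laws depend only on $\Omega$ and on $j$'s own state, and so do the updates of its balance and flag given the new token.

Consequently, given $\Omega$ and the initial state of $j$, the probability of any finite sequence of its tokens and flags is a product of transition probabilities. This product differs from the one for the reference chain only at carried positions. There a factor $1/m$ is replaced by $1/m+\xi(y)/(2m)$, where $y$ is the specified token.

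Let $\Omega_j$ consist of the positions and teams of all offers, together with the types of the offers of $j$'s team. It determines which positions $j$ carries and all other factors in the product. Given $\Omega_j$, the initial state of $j$ is independent of $\Omega$.

The carried positions lie in distinct segments, and none of these segments is marked by $j$'s team. Given $\Omega_j$, the plans of those segments are therefore independent. Their planned biases have mean zero, by Lemma 1(b) and the definition of an exact random block. Averaging over $\Omega$ given $\Omega_j$ thus replaces each exceptional factor by $1/m$. This is the law of the reference chain given $\Omega_j$. ∎

**Lemma 3.** *The reference chain has distribution $\pi$ after every vacancy.*

*Proof.* Suppose the chain has distribution $\pi$ before a vacancy at position $k$ of unit $d$. Condition on $Z_\circ$ and on the tokens and flags of the other units. None of these changes during the step. By the definition of $\rho$, the pair $(y_d,f_d)$ has conditional law $\rho\times\varphi$. It suffices to show that the new pair has the same law.

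Each flag $(\tau,1)$ has probability $q$. The new token therefore has law
$$\nu+\sum_\tau q\cdot\frac{\lambda_\tau}q\,b_\tau=\rho.$$
For $r\ge2$, the probability that the new token is $c$ and the flag is $(\tau,r-1)$ after the first stage of Step 4 is
$$\varphi(\tau,r)\cdot\frac1m\cdot(1-p)\,m\rho(c)=(1-p)\,\varphi(\tau,r)\,\rho(c).$$
This is a constant multiple of $\rho(c)$. By subtraction, so is the corresponding probability for the empty flag. After the first stage, the flag is thus independent of the new token.

The reference chain has not used the offer at position $k$ before, so that offer is independent of everything so far. The second stage therefore preserves independence. It produces $(\tau,2L)$ with probability $p\beta/2=\varphi(\tau,2L)$. It leaves $(\tau,r-1)$ with probability $(1-p)^2\varphi(\tau,r)=\varphi(\tau,r-1)$. The new pair has law $\rho\times\varphi$. ∎

**Part 5: Conclusion.** By Lemmas 2 and 3, every token is uniform at all times. Taking expectations in (6) gives $\mathbb E\,e_d=0$ before and after each vacancy, which is property 1.

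Every entry of every balance has the Laplace distribution with scale $s$, whose size is $2s$. By (6), the triangle inequality and (2), every entry of $S_i$ has size at most $2Ks/L\le A$. This is property 4. ∎

### A.3 Proof of Proposition 1

(a) The argument guesses the moves of an adaptive adversary, as in Ajtai et al. (1998). Fix a realization of the solution. In period 1, give $L-1$ vacancies to each of $r$ departments. Each then has bias $\alpha_c$ or $\alpha_c-1$.

Choose a set $V$ of at least $r/2$ of these departments with a common bias, and let $\gamma\ge\mu$ be its absolute value. Reverse the sign convention if necessary so that this bias is positive. A further vacancy then changes a bias by $-\gamma$ or $1-\gamma$.

In period 2, give one vacancy to each department in $V$. Let $V'$ be the set of those whose bias becomes $1$. In period 3, give one vacancy to each department in $V'$. Their biases must fall by $\gamma$.

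The university bias changes by $|V'|-\gamma|V|$ in period 2 and by $-\gamma|V'|$ in period 3. Comparing $|V'|$ with $\gamma|V|/2$ shows that one of these changes has absolute value at least $\gamma^2|V|/2\ge\mu^2r/4$. So $|\mathsf{bias}_{\mathrm u,c}|\ge\mu^2r/8$ in one of the three periods.

Across all realizations, at most $1+2^r+3^r\le3^{r+1}$ histories arise in this way. The inequality therefore holds at one of them with probability at least $3^{-r-1}$.

(b) Choose $k\ge1$ such that $k\alpha_c$ has fractional part $1/L$. A department with $k$ vacancies has bias $-1/L$ or $1-1/L$. By ex ante proportionality, the second value has probability $1/L$.

Repeat the proof of Theorem 1(a) with $\varepsilon=1/L$, giving $k-1$ vacancies in period 1. Take $h_i$ to be the change that brings the bias to $-1/L$ if that change lies in $H$, and $-\alpha_c$ otherwise. Since $\mu\ge1/3$, the resulting constant is absolute. ∎

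### A.4 Proofs of Theorems 4 and 5

Theorem 3 with $\alpha=(1/2,1/2)$ and $\varepsilon=1$ has $A=2^{20}$. Writing the two categories as signs $\eta_i=\pm1$ gives a *signing rule*. On any fixed stream, each sign has mean zero, the sum of the signs in each unit stays in $[-2,2]$, and every entry of $\sum_{h\le i}\eta_hv_h$ has size at most $2^{21}$.

*Proof of Theorem 4.* Run an independent copy of the signing rule for each level $\ell=1,2,\dots$. Put $J_i=\lceil\log_2(16i(i+1))\rceil$, so that $\sum_i2^{-J_i}\le1/16$.

When $x_i$ arrives, first round its entries to adjacent multiples of $2^{-J_i}$, preserving their means and their sum. To do this, apply the rounding theorem with fresh randomness to the rows $(\theta_c,1-\theta_c)$, where $\theta_c$ is the fractional part of $2^{J_i}x_{i,c}$. These initial roundings contribute at most $1/16$ in total to any bias.

Then take $\ell=J_i,\dots,1$ in turn. At level $\ell$, all entries are multiples of $2^{-\ell}$. Their sum is an integer, so an even number of them are odd multiples. Pair those entries in a fixed order. For each pair $c<c'$, submit to copy $\ell$ a vacancy with unit $(d_i,c,c')$ and vector
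$$\tfrac12\,v_i\otimes(\mathbf 1_c-\mathbf 1_{c'}).$$
If the sign returned is $\eta$, add $2^{-\ell}\eta(\mathbf 1_c-\mathbf 1_{c'})$ to the current vector.

Each paired entry moves to an adjacent multiple of $2^{1-\ell}$, so it never passes an integer. The final vector $\bar x_i$ therefore rounds each entry of $x_i$ to its floor or ceiling and has the same sum.

A category belongs to $m-1$ possible pairs. Level $\ell$ thus contributes at most $2(m-1)2^{-\ell}$ to any unit bias. Summing over levels gives the hard bound.

The stream submitted to copy $\ell$ is determined by the initial roundings and the copies above $\ell$. Conditional on these, it is a fixed stream. The contribution of level $\ell$ to $\bar x_i-x_i$ therefore has mean zero, and its contribution to a goal bias has size at most $2^{22-\ell}$. Both statements remain true when the conditioning is removed. Summing gives $\mathbb E\,\bar x_i=x_i$ and goal biases of size at most $2^{22}+1\le2^{23}$. ∎

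*Proof of Theorem 5.* Build the tree of Huffman (1952): start with the single categories and repeatedly merge the two groups of smallest total share. At each internal node, run an independent two-category copy of Theorem 4, with entitlements equal to the relative shares of the node's children. Route each vacancy from the root to a leaf, keeping its unit and goal vector.

Conditional on the copies at its ancestors, a node receives a fixed stream. A vacancy that reaches the node therefore goes to each child with probability equal to the child's relative share. Hence $\Pr(c_i=c)=\alpha_c$. The node's unit biases are at most $33/16$ in absolute value, and its goal biases have size at most $2^{23}$.

Fix $c$. Let $W_0=\alpha_c,\ W_1,\dots,W_h=1$ be the shares of the groups on the path from $c$ to the root. Let $N_l$ count the vacancies of a given unit that reach the $l$th group. For a goal, let $N_l$ be the weighted count. In either case,
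$$N_0-\alpha_cN_h=\sum_{l=0}^{h-1}\frac{\alpha_c}{W_l}\Big(N_l-\frac{W_l}{W_{l+1}}N_{l+1}\Big),$$
and each bracket is a bias at one node.

When group $l$ is merged, every group outside that merger has share at least $W_l$. The later partner of group $l+1$ is a union of such groups. Thus $W_{l+2}\ge W_{l+1}+W_l$, and comparison with the Fibonacci numbers gives
$$\sum_l\frac{\alpha_c}{W_l}\le1+1+\frac12+\frac13+\frac15+\frac18+\dots<3.36 .$$
Unit biases are therefore less than $3.36\cdot33/16<7$ in absolute value, and goal biases have size at most $3.36\cdot2^{23}<2^{25}$. ∎
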